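\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Radiation hydrodynamics with vacuum]{Blow-up for the compressible radiation hydrodynamics equations with vacuum and radiative cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider classical solutions of the multi-dimensional radiation hydrodynamics equations with compactly supported density. Li and Zhu proved blow-up for a model in which radiation can only heat the gas. We first show, for an arbitrary collision term, that the mean entropy of a confined gas is at most $C-2\ln(1+t)$. We deduce that a viscous gas blows up in finite time whenever the collision term obeys the second law of thermodynamics and the initial radiation has a finite second moment. This covers temperature-dependent Planck emission and scattering in the frame of the gas, with arbitrary opacities and heat conductivity. For the model of Li and Zhu, we remove the lower bound on the entropy, the restrictions on the adiabatic index and the directional condition, and we need their sign condition only for photons arriving from far away. Finally, we construct a global smooth solution with compactly supported density, which shows that this last condition cannot be removed.
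\end{abstract}

\keywords{Navier-Stokes-Boltzmann equations, classical solutions, vacuum, blow-up, radiation entropy.}
\maketitle

\section{Introduction}
We investigate whether a radiating gas of finite extent, surrounded by vacuum, can move smoothly for all time.

The radiation field is described by its specific intensity $I(t,x,v,\Omega)\geq0$. Here $x\in\R^d$ with $d\geq2$, $v>0$ is the frequency, and $\Omega\in S^{d-1}$ is the direction of the photons. We write $\iint$ for integration in $(v,\Omega)$ and $\iiint$ for integration in $(x,v,\Omega)$. The intensity is coupled to the density $\rho$, velocity $u$ and temperature $\theta$ of the gas by the system (see \cite{LZ,Po})
\begin{equation}\label{sys}
\begin{cases}
\frac1c\partial_tI+\Omega\cdot\nabla I=A_r,\\[4pt]
\partial_t\rho+\nabla\cdot(\rho u)=0,\\[4pt]
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p_m=\nabla\cdot\TT-\frac1c\iint\Omega A_r,\\[4pt]
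\partial_tE_m+\nabla\cdot((E_m+p_m)u)=\nabla\cdot(u\TT)+\nabla\cdot(k(\theta)\nabla\theta)-\iint A_r.
\end{cases}
\end{equation}
The constant $c$ is the speed of light, and the heat conductivity $k\geq0$ is continuous on $[0,\infty)$. The material pressure, entropy, energy and viscous stress are given by
\begin{gather*}
p_m=(\gamma-1)c_V\rho\theta=\rho^\gamma e^S,\qquad E_m=\frac12\rho|u|^2+\frac{p_m}{\gamma-1},\\
\TT=\mu(\nabla u+(\nabla u)^\top)+\lambda(\nabla\cdot u)\mathbb I_d,
\end{gather*}
with constants $\gamma>1$, $c_V>0$, $\mu$ and $\lambda$. Throughout the paper the gas is either viscous or inviscid:
\begin{equation}\label{visc}
\mu>0,\quad \mu':=\lambda+\frac2d\mu\geq0,\qquad\text{or}\qquad\mu=\lambda=0.
\end{equation}

The collision term $A_r$ accounts for emission, absorption and scattering. The simplest choice is relaxation to a fixed background,
\begin{equation}\label{fixed}
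A_r=-K_a\,(I-\Bb(v)),\qquad K_a=K_a(t,x,v,\rho,\theta)\geq0.
\end{equation}
A gas in local thermal equilibrium, however, emits according to its own temperature and in its own frame. Let $h$ and $k_B$ be the constants of Planck and Boltzmann, and set
$$
n=\frac{c^2I}{2hv^3},\qquad \xi=\frac{hv}{k_B\theta}\Big(1-\frac{u\cdot\Omega}{c}\Big).
$$
Detailed balance, with induced processes and the Doppler shift included, gives
\begin{equation}\label{lte}
\begin{split}
A_r=\frac{2hv^3}{c^2}\Big\{&\sigma_a\big(e^{-\xi}(1+n)-n\big)\\
&+\iint W\big(e^{\xi'}n'(1+n)-e^{\xi}n(1+n')\big)v'^2\dd\Omega'\dd v'\Big\}.
\end{split}
\end{equation}
Primes denote values at $(v',\Omega')$. The coefficients $\sigma_a,W\geq0$ may depend on all variables and unknowns, and $W$ is symmetric under $(v,\Omega)\leftrightarrow(v',\Omega')$. It is understood that $v^2$ times the scattering integrand is integrable in $(v,\Omega,v',\Omega')$. If scattering and the Doppler shift are neglected, \eqref{lte} becomes
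\begin{equation}\label{lab}
A_r=-K_a\,(I-B(v,\theta)),\qquad B(v,\theta)=\frac{2hv^3}{c^2}\big(e^{hv/k_B\theta}-1\big)^{-1}.
\end{equation}

Without radiation, blow-up for compactly supported density goes back to Makino, Ukai and Kawashima \cite{MUK} for the Euler equations and to Xin \cite{Xin} for the Navier-Stokes equations. Cho and Jin \cite{CJ} included heat conduction, and Xin and Yan \cite{XY} treated isolated mass groups. For certain classes of data, Li, Wang and Xin \cite{LWX} and Du, Li and L\"u \cite{DLL} showed that solutions in inhomogeneous Sobolev spaces do not even exist locally. For radiating fluids, we refer to \cite{JW,LZe,ZJ} for singularities in the inviscid case and to \cite{LZs} for local strong solutions in the viscous case.

The closest work is that of Li and Zhu \cite{LZ}. They studied \eqref{sys}, \eqref{fixed} in the class
\begin{equation}\label{class}
\begin{gathered}
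I-\Bb\in L^2(\R^+\times S^{d-1};C^1([0,T);H^s)),\\
(\rho,u,S)\in C^1([0,T);H^s),\qquad s>\tfrac d2+2,
\end{gathered}
\end{equation}
assuming $I_0\geq\Bb$ everywhere. They excluded global solutions whose support grows like $t^\alpha$, $\alpha<1$, in two situations. In \cite[Theorem 2.1]{LZ}, $I_0=\Bb$ outside a ball, $S$ is bounded below uniformly in time, and $\gamma$ and $\alpha$ are restricted. In \cite[Theorem 2.2]{LZ}, the directional condition $I_0=\Bb$ for $x\cdot\Omega\leq0$ is imposed. For $\mu,\mu'>0$ these theorems give blow-up without and with heat conduction, respectively. The temperature-dependent Planck function is left open in \cite[Remark 2.2]{LZ}.

The arguments of \cite{CJ,LZ,Xin,XY} need a positive lower bound for the energy of the gas. With Planck emission there is no obvious such bound, because the gas radiates its heat into the vacuum. In Section 2.2 we prove that a confined gas must in fact cool at least like $t^{-2}$, whatever the collision term is, and that a second moment of the escaping radiation stays bounded. Radiation with this property carries only a finite amount of entropy, while the entropy of the gas tends to $-\infty$. In Section 2.3 we show that this contradicts the second law. The resulting life span bound does not depend on the opacities, the viscosities or the conductivity.

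In Section 2.4 we return to \eqref{fixed}. We prove both theorems of \cite{LZ} for every $\gamma>1$ and every growth $o(t)$, without an entropy bound and without the directional condition. For a viscous gas, the inequality $I_0\geq\Bb$ is then needed only for incoming photons outside a ball. In Section 4 we show that the result is false if this inequality is violated by an arbitrarily small, exponentially decaying amount.

Our main blow-up result is Theorem \ref{main}, which covers \eqref{fixed} and \eqref{lte} and includes the case $\mu'=0$ of a monatomic gas. The truncated term \eqref{lab} does not obey the second law exactly, and for it our results are partial. We exclude global solutions slower than light for one class of opacities, and we exclude even local solutions of class \eqref{class} for another.

The plan of the paper is the following. Section 2 contains the blow-up conditions. In Section 3 we bound the support of a viscous gas and apply these conditions to the three collision terms. Section 4 contains the global solution.

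\section{Blow-up conditions}
\subsection{Reformulation of the problem}\ \\
We work in a class which contains the solutions with compactly supported density considered in \cite{LZ}. A \emph{ray} is a line $x=y+c\Omega t$, and $\DD=\partial_t+c\Omega\cdot\nabla$ is the derivative along rays.

\begin{definition}[\textbf{Classical solution}]
Let $0<T\leq+\infty$. We call $(I,\rho,u,p_m)$ a classical solution on $[0,T)$ if the following conditions hold.

{\rm(i)} $\rho,p_m,u\in C^1([0,T)\times\R^d)$, $\nabla^2u$ is continuous, and $u\to0$ as $|x|\to\infty$, locally uniformly in $t$. The functions $\rho$ and $p_m$ are nonnegative and have the same zero set. Moreover $\rho_0\not\equiv0$, and $\rho_0=0$ for $|x|\geq R_0$.

{\rm(ii)} The field $q$, equal to $k(\theta)\nabla\theta$ where $\rho>0$ and to $0$ elsewhere, is continuous together with $\nabla q$.

{\rm(iii)} $I\geq0$, $A_r=0$ where $\rho=0$, and $\int_0^t\iiint|A_r|<\infty$ for $t<T$.

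{\rm(iv)} For almost every $(v,\Omega)$, the transport equation holds in integrated form along every ray. The other equations of \eqref{sys} hold pointwise, with $q$ in place of $k(\theta)\nabla\theta$.
\end{definition}

For $k=0$, condition (ii) is void, and the entropy need not be bounded near the vacuum.

Let $X(t;y)$ be the flow of $u$. Then $\supp\rho(t)=X(t;\supp\rho_0)$ is compact, and the mass $m=\int\rho\dd x>0$ is constant. We use the quantities
\begin{gather*}
R(t)=\max\{|x|:x\in\supp\rho(t)\},\qquad D(t)=\operatorname{diam}\supp\rho(t),\\
M(t)=\int\rho|x|^2\dd x,\qquad F(t)=\int\rho u\cdot x\dd x,\qquad\varepsilon(t)=\int E_m\dd x>0.
\end{gather*}
With $c_0=\min\{1,d(\gamma-1)\}$ they satisfy
\begin{equation}\label{elem}
M'=2F,\qquad|F|\leq R\sqrt{2m\varepsilon},\qquad\int(\rho|u|^2+dp_m)\dd x\geq c_0\varepsilon.
\end{equation}
A dot denotes $\partial_t+u\cdot\nabla$. Subtracting the balance of kinetic energy from the last equation of \eqref{sys} gives
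\begin{equation}\label{press}
\frac{\dot p_m+\gamma p_m\nabla\cdot u}{\gamma-1}=\TT:\nabla u+\nabla\cdot q+Q,\qquad Q=-\iint\Big(1-\frac{u\cdot\Omega}c\Big)A_r.
\end{equation}
Where $\rho>0$, the left-hand side equals $p_m\dot S/(\gamma-1)$. The next lemma follows Xin \cite{Xin}.

\begin{lemma}\label{lem:bal}
For a classical solution, $\TT:\nabla u\geq0$ everywhere, $\TT=0$ outside $\supp\rho(t)$, and $\int\operatorname{tr}\TT\dd x=0$. For every Lipschitz field $\Phi(x)$,
\begin{equation}\label{bal}
\begin{split}
\varepsilon'&=-\iiint A_r,\\
\frac{d}{dt}\int\rho u\cdot\Phi\dd x&=\int\nabla\Phi:(\rho u\otimes u+p_m\mathbb I_d-\TT)\dd x-\frac1c\iiint\Phi\cdot\Omega A_r.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Let $D^\circ u$ be the trace-free symmetric part of $\nabla u$. Then
$$
\TT=2\mu D^\circ u+\mu'(\nabla\cdot u)\mathbb I_d,\qquad\TT:\nabla u=2\mu|D^\circ u|^2+\mu'(\nabla\cdot u)^2\geq0.
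$$
Outside $\supp\rho(t)$, equation \eqref{press} reduces to $\TT:\nabla u=0$, so $\TT=0$ there. We have $\operatorname{tr}\TT=d\mu'\nabla\cdot u$, which vanishes if $\mu'=0$. If $\mu'>0$, then also $\mu>0$, so $u$ is a rigid motion on the connected set $\{|x|>R(t)\}$. Since $u$ decays, it is zero there, and $\int\nabla\cdot u\dd x=0$. All fluxes in the fluid equations have compact support, and \eqref{bal} follows by integration.
\end{proof}

\subsection{Blow-up condition: the material entropy does not decrease too fast}\ \\
In this subsection $A_r$ is arbitrary. For a weight $w(t,x,\Omega)$ we put
$$\av{w}(t)=\frac1c\iiint wI,$$
and we assume that
\begin{equation}\label{mom}
\av{1+|x|^2}(0)<\infty.
\end{equation}
We consider two kinds of confinement:
\begin{itemize}
\item[(C1)] $R(t)\leq R_1$ on $[0,T)$ for some constant $R_1$;
\item[(C2)] $\mu=\lambda=0$, $T=+\infty$ and $R(t)=o(t)$ as $t\to\infty$.
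\end{itemize}
By Theorem \ref{th:supp} below, (C1) always holds for a viscous gas.

\begin{theorem}\label{th:cool}
Let a classical solution satisfy \eqref{mom} and either {\rm(C1)} or {\rm(C2)}. Then there is a constant $C$ such that, for all $t\in[0,T)$,
\begin{gather}
M(t)+(1+t)^2\varepsilon(t)+\int_0^t(1+t')\varepsilon(t')\dd t'+\av{1+|x-c\Omega t|^2}(t)\leq C,\label{decay}\\
\frac1m\int\rho S\dd x\leq C-2\ln(1+t).\label{Sup}
\end{gather}
In case {\rm(C1)}, $C$ depends only on $d,\gamma,c,R_1,m,\varepsilon(0)$ and the moment \eqref{mom}. In particular, for every $\gamma>1$, no such solution is global if $S$ is bounded below.
\end{theorem}

The proof rests on three lemmas.

\begin{lemma}\label{lem:w}
Let $w(t,x,\Omega)$ be measurable and locally Lipschitz along rays, with $|w|+|\DD w|\leq C(1+|x|^2)$ on a compact time interval. Suppose that $w=f(t)-\Omega\cdot\Phi(x)/c$ for $x\in\supp\rho(t)$, where $f\in C^1$ and $\Phi$ is Lipschitz. Then, in integrated form on this interval,
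\begin{equation}\label{wid}
\begin{split}
&\frac d{dt}\Big(f\varepsilon-\int\rho u\cdot\Phi\dd x+\av w\Big)\\
&\qquad=f'\varepsilon-\int\nabla\Phi:(\rho u\otimes u+p_m\mathbb I_d-\TT)\dd x+\av{\DD w}.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
On compact time intervals $A_r$ is integrable and has bounded support in $x$. Hence $\av{1+|x|^2}$ is locally bounded. Integrating $\DD(wI)=(\DD w)I+cwA_r$ over all rays, we get
$$
\frac d{dt}\av w=\av{\DD w}+f\iiint A_r-\frac1c\iiint\Phi\cdot\Omega A_r.
$$
Now use \eqref{bal}.
\end{proof}

Put $\delta=c_0/8$, and choose $\kappa\geq1$ such that $R(t)\leq c\delta(t+\kappa)$ on $[0,T)$. In case (C1) we take $\kappa=1+R_1/(c\delta)$. In case (C2) we set $R_1=0$. Define
$$
\tau=t+\kappa,\qquad g=\delta\tau-\frac{x\cdot\Omega}c,\qquad\EE(t)=\varepsilon(t)+\av{\one_{\{g\geq0\}}}(t).
$$
Then
\begin{equation}\label{g}
\DD g=-(1-\delta),\qquad0\leq g\leq2\delta\tau\quad\text{on }\supp\rho(t).
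\end{equation}
Thus $\EE$ omits only photons which can never meet the gas again.

\begin{lemma}\label{lem:mono}
The function $\EE$ is nonincreasing.
\end{lemma}
\begin{proof}
Fix $t_1$, and let $\chi$ be the indicator function of the rays on which $g\geq0$ at time $t_1$. Then $\DD\chi=0$. For $t\geq t_1$ we have $\chi=1$ wherever $g\geq0$, and in particular on $\supp\rho(t)$. Lemma \ref{lem:w} with $w=\chi$, $f=1$, $\Phi=0$ gives $\EE(t)\leq\varepsilon(t)+\av\chi(t)=\EE(t_1)$.
\end{proof}

\begin{lemma}\label{lem:F}
On $[0,T)$ we have $F\leq2\delta\tau\EE+R_1\sqrt{2m\EE}$.
\end{lemma}
\begin{proof}
In case (C1) this follows from \eqref{elem}. In case (C2) we use a multiplier of Morawetz type. Fix $t_1$, let $\chi$ be as above, and set
$$
L=c\delta(t_1+\kappa),\qquad\phi(x)=\int_0^{|x|}\min\{r,L\}\dd r,\qquad w=\chi\,\frac{L-\Omega\cdot\nabla\phi}c.
$$
The function $\phi$ is convex and $|\nabla\phi|\leq L$. Hence $0\leq w\leq2L\chi/c$ and $\DD w\leq0$. Since $\TT=0$, Lemma \ref{lem:w} shows that
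$$
K(t)=\frac Lc\varepsilon-\int\rho u\cdot\nabla\phi\dd x+\av w
$$
is nonincreasing for $t\geq t_1$. As $\nabla\phi=x$ on $\supp\rho(t_1)$, we obtain for $t\geq t_1$
$$
\frac d{dt}\int\rho\phi\dd x=\int\rho u\cdot\nabla\phi\dd x\geq-K(t)\geq-K(t_1)\geq F(t_1)-\frac{2L}c\EE(t_1).
$$
But $0\leq\int\rho\phi\dd x\leq mLR(t)=o(t)$. So the right-hand side cannot be positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cool}]
\textbf{Step 1}: decay of the energy. Let $Z(t)=\int_0^t(t'+\kappa)\EE(t')\dd t'$. Lemma \ref{lem:mono} implies
\begin{equation}\label{EZ}
\tau^2\EE(t)\leq2Z(t)+\kappa^2\EE(0).
\end{equation}
Consider
$$H(t)=\delta\tau\varepsilon-F+\av{g_+},$$
whose last term is a truncated version of the quantity $Q_r$ in \cite{LZ}. Apply Lemma \ref{lem:w} with $w=g_+$, $f=\delta\tau$, $\Phi=x$. By Lemma \ref{lem:bal}, \eqref{elem} and \eqref{g},
$$
H'=\delta\varepsilon-\int(\rho|u|^2+dp_m)\dd x-(1-\delta)\av{\one_{\{g\geq0\}}}\leq-7\delta\EE.
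$$
We multiply by $\tau$ and integrate:
\begin{equation}\label{Z1}
7\delta Z(t)\leq\kappa H(0)-\tau H(t)+\int_0^tH\dd t'.
\end{equation}
By Lemma \ref{lem:F} and \eqref{EZ},
\begin{equation}\label{Z2}
-\tau H(t)\leq\tau F(t)\leq4\delta Z(t)+C\sqrt{Z(t)}+C.
\end{equation}
Next put $G=(g-2\delta\tau)_+$. This weight vanishes on $\supp\rho(t)$, and $\DD(G^2)=-2(1+\delta)G$. Lemma \ref{lem:w} with $w=G^2$, $f=0$, $\Phi=0$ gives
$$
\int_0^t\av G\dd t'\leq\frac12\av{G^2}(0)\leq\frac1{2c^2}\av{|x|^2}(0).
$$
Since $g_+\leq2\delta\tau\one_{\{g\geq0\}}+G$, we have $H\leq-\frac12M'+2\delta\tau\EE+\av G$. Therefore
\begin{equation}\label{Z3}
\int_0^tH\dd t'\leq-\frac12M(t)+2\delta Z(t)+C.
\end{equation}
From \eqref{Z1}--\eqref{Z3} we get $\delta Z+\frac12M\leq C\sqrt Z+C$. Hence $Z$, $M$ and, by \eqref{EZ}, $\tau^2\EE$ are bounded. This controls the first three terms of \eqref{decay}.

\textbf{Step 2}: the moment of the radiation. The function $\tau_*=\tau+g/(1-\delta)$ is constant along rays, and $\tau_*\geq\tau$ on $\supp\rho(t)$. Let $w=(\min\{\tau,(\tau_*)_+\})^2$. Then $w=\tau^2$ on $\supp\rho(t)$, and $\DD w=2\tau\one_{\{g\geq0\}}$ almost everywhere. Lemma \ref{lem:w} with $f=\tau^2$, $\Phi=0$ yields
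$$
\av w(t)\leq\kappa^2\big(\varepsilon(0)+\av1(0)\big)+2Z(t)\leq C.
$$
Suppose that the ray from $y=x-c\Omega t$ has met $\supp\rho(t')$ at some time $t'\leq t$. Then $t'+\kappa\leq\min\{\tau,\tau_*\}$ and $|y|\leq R(t')+ct'\leq2c(t'+\kappa)$, so $|y|^2\leq4c^2w$. On the remaining rays $I=I_0(y,v,\Omega)$. Consequently $\av{|y|^2}(t)\leq4c^2\av w(t)+\av{|x|^2}(0)$. Also $\av1(t)\leq\varepsilon(0)+\av1(0)$, by Lemma \ref{lem:w} with $w=1$. This proves \eqref{decay}.

\textbf{Step 3}: the entropy. We have $S=\ln(p_m/\rho)-(\gamma-1)\ln\rho$ and $-\rho\ln\rho\leq\rho|x|^2+e^{-|x|^2}$. By Jensen's inequality,
$$
\int\rho S\dd x\leq m\ln\frac{(\gamma-1)\varepsilon(t)}m+(\gamma-1)\big(M(t)+\pi^{d/2}\big).
$$
Thus \eqref{Sup} follows from \eqref{decay}.
\end{proof}

\subsection{Blow-up condition: the collision term obeys the second law}\ \\
The entropy of the photons (see, e.g., \cite{DFN}) and their brightness temperature $\theta_I$ are defined by
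\begin{gather*}
s_r(v,I)=\frac{2k_Bv^2}{c^2}\big((1+n)\ln(1+n)-n\ln n\big)\geq0,\\
\frac1{\theta_I}=\partial_Is_r=\frac{k_B}{hv}\ln\Big(1+\frac1n\Big).
\end{gather*}
Thus $I=B(v,\theta_I)$. Since $I$ is absolutely continuous along rays, $A_r=0$ almost everywhere on $\{I=0\}$, and there we set $A_r/\theta_I=0$. Maximizing $s_r-\beta I$ over $I$ gives, for every $\beta>0$,
\begin{equation}\label{leg}
s_r(v,I)\leq\beta I-\frac{2k_Bv^2}{c^2}\ln\big(1-e^{-\beta hv/k_B}\big).
\end{equation}
The integral over $v$ of the second term on the right is a constant times $\beta^{-3}$.

For the entropy balance to make sense, we require
\begin{equation}\label{int}
\rho_0S_0\in L^1(\R^d),\qquad\int_0^t\iiint\frac{(A_r)_-}{\theta_I}<\infty\quad\text{for }t<T.
\end{equation}
The second condition is qualitative. It is automatic if the extinction rate is bounded on compact time intervals, that is, if $A_r\geq-C(t)I$ with $C(t)$ locally bounded. This follows from $I/\theta_I\leq s_r$ and \eqref{leg}. On $\{\rho>0\}$, the entropy produced by the collisions is
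$$
\Sigma=\iint\frac{A_r}{\theta_I}+\frac Q\theta=\iint A_r\Big(\frac1{\theta_I}-\frac{1-u\cdot\Omega/c}\theta\Big).
$$
The second law states that $\Sigma\geq0$. We can allow a defect.

\begin{theorem}\label{th:second}
Let a classical solution satisfy \eqref{mom}, \eqref{int} and, for some $C_0\geq0$,
\begin{equation}\label{2nd}
\Sigma\geq-C_0(1+t)E_m\qquad\text{a.e. on }\{\rho>0\}.
\end{equation}
If {\rm(C1)} holds, then $T\leq T_*<+\infty$, where $T_*$ depends only on $d,\gamma,c,h,k_B,c_V$ and on $C_0$, $R_1$, $m$, $\varepsilon(0)$, $\int\rho_0S_0\dd x$ and the moment \eqref{mom}. If $d\leq5$, then {\rm(C2)} cannot hold.
\end{theorem}

\begin{proof}
Assume (C1), or (C2) with $d\leq5$. The constants $C$ in \eqref{rad} and \eqref{Slow} below are independent of $t$, and in case (C1) they depend only on the listed quantities.

\textbf{Step 1}: the entropy gained by the radiation is bounded. Along a ray, for $\eta>0$,
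$$
c\int_0^tA_r\,\partial_Is_r(v,I+\eta)\dd t'=s_r(v,I(t)+\eta)-s_r(v,I_0+\eta)\leq s_r(v,I(t)+\eta).
$$
Let $\eta\downarrow0$, using monotone convergence for each sign of $A_r$. This gives
\begin{equation}\label{ray}
c\int_0^t\frac{(A_r)_+}{\theta_I}\dd t'\leq s_r(v,I(t))+c\int_0^t\frac{(A_r)_-}{\theta_I}\dd t'.
\end{equation}
In case (C1), let $\Gamma=\{(y,\Omega):|y-(y\cdot\Omega)\Omega|\leq R_1\}$. In case (C2), let $\Gamma=\R^d\times S^{d-1}$. In both cases $A_r$ vanishes on the rays outside $\Gamma$, and $(1+|y|^2)^{-3}$ is integrable over $\Gamma$. As in kinetic theory \cite{DL}, we control the entropy by a moment which is invariant under free transport. Take $\beta=1+|y|^2$ in \eqref{leg}, and integrate \eqref{ray} over $\Gamma$ and $v$. By \eqref{int} and \eqref{decay}, the function $A_r/\theta_I$ is integrable up to time $t$, and
\begin{equation}\label{rad}
\int_0^t\iiint\frac{A_r}{\theta_I}\leq\av{1+|x-c\Omega t|^2}(t)+C\int_\Gamma\frac{\dd y\dd\Omega}{(1+|y|^2)^3}\leq C.
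\end{equation}

\textbf{Step 2}: the entropy of the gas is bounded below. On $\{\rho>0\}$ set $S_\eta=S+\ln(1+\eta/\theta)$. From \eqref{press} and the continuity equation,
\begin{equation}\label{Seta}
c_V\rho\dot S_\eta=\frac{\TT:\nabla u+\nabla\cdot q+Q}{\theta+\eta}+(\gamma-1)c_V\frac{\eta\,\rho\nabla\cdot u}{\theta+\eta}.
\end{equation}
For fixed $\eta$, each term on the right is integrable on compact time intervals.

We check that heat conduction contributes with the right sign. At a fixed time let $r(x)=\operatorname{dist}(x,\{\rho=0\})$ and $\chi_j=\min\{1,(jr-1)_+\}$. Since $|q|\leq\|\nabla q\|_\infty r$,
$$
\int\chi_j\frac{\nabla\cdot q}{\theta+\eta}\dd x\geq\int\chi_j\frac{k(\theta)|\nabla\theta|^2}{(\theta+\eta)^2}\dd x-\frac{2\|\nabla q\|_\infty}\eta\,\big|\{0<r<2/j\}\big|.
$$
Letting $j\to\infty$ gives $\int_{\{\rho>0\}}(\theta+\eta)^{-1}\nabla\cdot q\dd x\geq0$.

By \eqref{2nd}, $Q/\theta\geq-\mathcal G$, where $\mathcal G=\iint A_r/\theta_I+C_0(1+t)E_m$ is integrable on compact time intervals. We integrate \eqref{Seta} along the particle paths and then over the particles. Using $S_\eta\geq S$ at $t=0$, we obtain
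\begin{align*}
c_V\int\rho S_\eta(t)\dd x\geq{}&c_V\int\rho_0S_0\dd x\\
&-\int_0^t\int_{\{\rho>0\}}\frac{\theta\,\mathcal G-(\gamma-1)c_V\eta\,\rho\nabla\cdot u}{\theta+\eta}\dd x\dd t'.
\end{align*}
Let $\eta\downarrow0$, with monotone convergence on the left and dominated convergence on the right. By \eqref{rad} and \eqref{decay},
\begin{equation}\label{Slow}
c_V\int\rho S(t)\dd x\geq c_V\int\rho_0S_0\dd x-\int_0^t\int\mathcal G\dd x\dd t'\geq-C.
\end{equation}

Comparing \eqref{Slow} with \eqref{Sup}, we find $\ln(1+t)\leq C$ for all $t<T$. This proves both assertions.
\end{proof}

\begin{remark}
Under {\rm(C1)}, the rays outside $\Gamma$ never meet the gas, so \eqref{mom} is needed only for $I_0\one_\Gamma$. The directions with $(y,\Omega)\in\Gamma$ have measure $O(|y|^{1-d})$. For $d\geq3$ it therefore suffices that $\sup_\Omega\int_0^\infty I_0\dd v\in L^1(\R^d)$. This includes all isotropic radiation of finite energy.
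\end{remark}

\subsection{Blow-up condition: no deficit of radiation arrives from the far field}\ \\
We now take the collision term \eqref{fixed}, and we drop \eqref{mom} and \eqref{int}. Let
$$\mathcal O=\{(x,\Omega):|x|\geq R_0,\ x\cdot\Omega<0\}.$$
We shall use the following condition, with some $C,N>0$:
\begin{equation}\label{inc}
I_0\geq\Bb\ \text{ on }\mathcal O,\qquad\iiint_{\mathcal O\cap\{|x|\leq r\}}(I_0-\Bb)\leq Cr^N\quad\text{for all }r\geq R_0.
\end{equation}
It holds if $I_0=\Bb$ for $|x|\geq R_0$, and it also holds under the directional condition of \cite{LZ}. Nothing is assumed about $I_0-\Bb$ outside $\mathcal O$.

\begin{theorem}\label{th:fixed}
Let $\gamma>1$ and $k\geq0$, and consider a global classical solution of \eqref{sys}, \eqref{fixed}.

{\rm(a)} If \eqref{inc} holds, then $\limsup_{t\to\infty}R(t)/t>0$.

{\rm(b)} If $I_0\geq\Bb$, $I_0=\Bb$ for $|x|\geq R_0$, and $\iiint(I_0-\Bb)<\infty$, then $\limsup_{t\to\infty}D(t)/t>0$.
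\end{theorem}

\begin{proof}
Put $J=I-\Bb$ and $a(t)=\iiint K_aJ$, so that $\varepsilon'=a$. Since $\DD J=-cK_aJ$, both $J_+$ and $J_-$ are nonincreasing along rays. On a ray with $J_0\geq0$ we therefore have
\begin{equation}\label{Jray}
0\leq J\leq J_0,\qquad c\int_0^\infty K_aJ\dd t\leq J_0.
\end{equation}

(a) Suppose that $R(t)=o(t)$. Choose $t_1$ such that $ct-R(t)>R_0$ for $t\geq t_1$. If $t\geq t_1$ and $x\in\supp\rho(t)$, then $y=x-c\Omega t$ satisfies $y\cdot\Omega<-R_0$ and $|y|\leq2ct$. So $(y,\Omega)\in\mathcal O$. By \eqref{inc} and \eqref{Jray}, on $[t_1,\infty)$ we have $K_aJ\geq0$, the energy $\varepsilon$ is nondecreasing, and
$$0<\varepsilon(t_1)\leq\varepsilon(t)\leq Ct^N.$$
Because of this polynomial bound, there are times $t_j\to\infty$ with $\varepsilon(2t_j)\leq2^{N+1}\varepsilon(t_j)$.

By Lemma \ref{lem:bal} and \eqref{elem}, $F'\geq c_0\varepsilon-R\varepsilon'/c$ for $t\geq t_1$. Integrate this over $[t_j,2t_j]$, and let $r_j$ be the supremum of $R$ on that interval. Then
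$$
c_0t_j\varepsilon(t_j)\leq r_j\Big(2\sqrt{2m\varepsilon(2t_j)}+\frac{\varepsilon(2t_j)}c\Big)\leq Cr_j\varepsilon(t_j).
$$
This contradicts $r_j=o(t_j)$.

(b) Suppose that $D(t)=o(t)$. By \eqref{Jray}, $J\geq0$ and $\int_0^\infty a\dd t<\infty$. The momentum $P=\int\rho u\dd x$ satisfies $|P'|\leq a/c$, so $P/m$ has a limit $V$. The centre of mass is $Vt+o(t)$, and it lies in the convex hull of $\supp\rho(t)$. Hence $|x-Vt|\leq r(t)$ on $\supp\rho(t)$, for some nondecreasing function $r(t)=o(t)$. Set
$$
\varepsilon_V=\int\Big(\frac12\rho|u-V|^2+\frac{p_m}{\gamma-1}\Big)\dd x,\qquad F_V=\int\rho(u-V)\cdot(x-Vt)\dd x.
$$
The function $\varepsilon_V$ is positive and bounded, and \eqref{bal} gives
$$
\varepsilon_V'=\iiint\Big(1-\frac{V\cdot\Omega}c\Big)K_aJ,\qquad F_V'\geq c_0\varepsilon_V-\frac{r(t)}ca.
$$
If $|V|\leq c$, then $\varepsilon_V'\geq0$. If $|V|>c$, then for large $t$ the gas lies in $\{|x|>R_0+ct\}$, where $J=0$, and so $\varepsilon_V'=0$. In both cases $\varepsilon_V\geq\varepsilon_1>0$ for large $t$. It follows that $F_V(t)\geq c_0\varepsilon_1t-o(t)$. This contradicts $|F_V|\leq r(t)\sqrt{2m\varepsilon_V}=o(t)$.
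\end{proof}

\begin{remark}
Parts {\rm(a)} and {\rm(b)} improve Theorems 2.2 and 2.1 of \cite{LZ}, respectively. The finiteness of the radiation energy in {\rm(b)} is implicit in the functional used there. The statements in \cite{LZ} also allow $\mu=0<\lambda$. In that case the identity for $F'$ contains the term $-d\lambda\int\nabla\cdot u\dd x$, which is taken to be zero in \cite{LZ}. If it is zero, the proof above applies without change.
\end{remark}

\begin{remark}
The rate $o(t)$ in Theorems \ref{th:second} and \ref{th:fixed} cannot be replaced by $O(t)$. This is shown by the classical affine motions (see \cite{Si}). Take $\mu=\lambda=k=0$ and $A_r=0$, and let $\ell''=\ell^{-1-d(\gamma-1)}$, $\ell(0)=1$, $\ell'(0)=0$. With $\zeta=(1-|x|^2/\ell^2)_+$, put $\rho=6\ell^{-d}\zeta^2$, $p_m=\ell^{-d\gamma}\zeta^3$ and $u=\ell'x/\ell$, and cut off $u$ in the vacuum. This is a global classical solution, and $R(t)=\ell(t)$ grows linearly.
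\end{remark}

\section{Some applications}
We first verify (C1) for a viscous gas. For $\mu'>0$ this is due to Xin \cite{Xin}; see also \cite[Theorem 3.1]{LZ}. For $\mu'=0$ the velocity is only conformal in the vacuum, a fact also used in \cite{DLL}.

\begin{theorem}[\textbf{Boundedness of the support}]\label{th:supp}
Let $\mu>0$ and $\mu'\geq0$. Every classical solution satisfies $R(t)\leq2R_0$. If $\mu'>0$ or $d\geq3$, then $\rho=0$ and $u=0$ for $|x|\geq R_0$.
\end{theorem}
\begin{proof}
The set $U(t)=X(t;\{|y|>R_0\})$ is open and connected, it contains a neighbourhood of infinity, and $\TT=0$ on it by Lemma \ref{lem:bal}. If $\mu'>0$, then $u$ is a rigid motion on $U(t)$. If $d\geq3$, the equation $D^\circ u=0$ makes $u$ a polynomial of degree at most two on $U(t)$, by Liouville's theorem on conformal vector fields. In both cases the decay of $u$ forces $u=0$ on $U(t)$. Hence $X(t;y)=y$ for $|y|\geq R_0$, and the claim follows.

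Now let $d=2$ and $\mu'=0$, and identify $\R^2$ with $\mathbb C$. Then $D^\circ u=0$ is the Cauchy-Riemann system, so $\nabla u$ is complex linear on $U(t)$. Since $\partial_t\nabla X=\nabla u\,\nabla X$, the injective map $X(t;\cdot)$ is holomorphic on $\{|y|>R_0\}$. By the decay of $u$, it has the form $X(t;y)=y+O(1/y)$. For $x\notin U(t)$, the function
$$
z\longmapsto\frac{R_0}{X(t;R_0/z)-x}=z+\frac x{R_0}z^2+\cdots
$$
is therefore univalent in the unit disc. By Bieberbach's theorem \cite{Du}, its second coefficient has modulus at most $2$. Thus $|x|\leq2R_0$.
\end{proof}

\subsection{Viscous flows with or without heat conduction}\ \\
We can now state the main result.

\begin{theorem}\label{main}
Let $d\geq2$, $\gamma>1$ and
$$\mu>0,\qquad\lambda+\frac2d\mu\geq0,\qquad k(\theta)\geq0.$$
Every classical solution of \eqref{sys} has a finite life span in each of the following cases.

{\rm(a)} $A_r$ is given by \eqref{fixed}, with any $K_a\geq0$, and \eqref{inc} holds.

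{\rm(b)} $A_r$ is given by \eqref{lte}, with any $\sigma_a,W\geq0$, and \eqref{mom} and \eqref{int} hold.

\noindent In case {\rm(b)}, the life span is bounded in terms of the initial data, independently of $\mu,\lambda,k,\sigma_a$ and $W$.
\end{theorem}
\begin{proof}
Case (a) follows from Theorems \ref{th:supp} and \ref{th:fixed}. In case (b), by Theorems \ref{th:supp} and \ref{th:second}, it suffices to check that $\Sigma\geq0$. This is the usual $H$-theorem. Put $\psi=\ln(1+1/n)-\xi\in(-\infty,+\infty]$. Then $\Sigma=\frac{k_B}h\iint v^{-1}A_r\psi$, and
\begin{align*}
e^{-\xi}(1+n)-n&=e^{-\xi}(1+n)(1-e^{-\psi}),\\
e^{\xi'}n'(1+n)-e^\xi n(1+n')&=(1+n)(1+n')(e^{-\psi'}-e^{-\psi}).
\end{align*}
Let $\psi_j$ be the truncation of $\psi$ to $[-j,j]$. By the symmetry of $W$,
\begin{align*}
\frac{c^2}{2h}\iint\frac{A_r\psi_j}v={}&\iint v^2\sigma_ae^{-\xi}(1+n)(1-e^{-\psi})\psi_j\\
&+\frac12\iint\!\!\iint v^2v'^2W(1+n)(1+n')(e^{-\psi'}-e^{-\psi})(\psi_j-\psi_j').
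\end{align*}
Both integrands on the right are nonnegative. Step 1 of the proof of Theorem \ref{th:second}, which does not use \eqref{2nd}, shows that $v^{-1}A_r\psi$ is integrable in $(v,\Omega)$ for almost every $(t,x)$ with $\rho>0$. Letting $j\to\infty$ gives $\Sigma\geq0$.
\end{proof}

\begin{remark}
For $\mu=\lambda=0$ and $d\leq5$, the same computation shows that a global solution in case {\rm(b)} must satisfy $\limsup_{t\to\infty}R(t)/t>0$.
\end{remark}

\subsection{The Planck function without Doppler shift}\ \\
For \eqref{lab} the production $\Sigma$ has no sign, but its negative part is quadratic in $u/c$.

\begin{theorem}\label{th:lab}
Let $\mu>0$, $\mu'\geq0$ and $k\geq0$, and let $A_r$ be given by \eqref{lab} with
\begin{equation}\label{Kgrowth}
0\leq K_a\leq C\rho\,(v^{-2}+\theta^{-2}+\theta^{-3}).
\end{equation}
Then there is no global classical solution satisfying \eqref{mom}, \eqref{int} and $\sup_{\{\rho>0\}}|u|<c$.
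\end{theorem}
\begin{proof}
Put $\omega=u\cdot\Omega/c$, so that $\sup|\omega|<1$ on the gas. The integrand of $\Sigma$ is
$$
K_a\big(B(v,\theta)-B(v,\theta_I)\big)\Big(\frac1{\theta_I}-\frac{1-\omega}\theta\Big).
$$
It is negative only if $\theta_I$ lies between $\theta$ and $\theta/(1-\omega)$. In that case $|\theta_I-\theta|\leq C|\omega|\theta$, and the last factor has modulus at most $|\omega|/\theta$. Moreover $0\leq\partial_\vartheta B(v,\vartheta)\leq Cv^2e^{-hv/(2k_B\vartheta)}$ for all $\vartheta>0$. Using \eqref{Kgrowth} and $|u|\leq c$, we get
$$
\Sigma\geq-C|u|^2\int_0^\infty K_av^2e^{-v/(C\theta)}\dd v\geq-C\rho|u|^2(1+\theta)\geq-CE_m.
$$
Theorems \ref{th:supp} and \ref{th:second} now apply.
\end{proof}

Condition \eqref{Kgrowth} holds for the spectral line $K_a=C\rho\theta^{-1/2}\exp(-C\theta^{-1/2}(v/v_0-1)^2)$ of \cite[Remark 4.1]{LZ}. It fails at high temperature for the grey coefficient $K_a=C\rho$. For this coefficient, and for a range of power laws, the class \eqref{class} contains no solution with compactly supported density at all. We use a maximum principle at the vacuum boundary, as in \cite{LWX}. Here the contradiction comes from radiative heating, so $k$ may vanish.

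\begin{theorem}\label{th:zero}
Let $\mu>0$ and $k\geq0$, and let either $\mu'>0$, or $\mu'=0$ and $d\geq3$. Let $A_r$ be given by \eqref{lab}, where, on $\{\rho>0\}$,
$$
C^{-1}\rho^\alpha\theta^{-\beta}\leq K_a\leq C\rho^\alpha\theta^{-\beta},\qquad0<\alpha_1:=\alpha-\beta(\gamma-1)<\gamma.
$$
Then for no $T>0$ and no $I_0\geq0$ is there a classical solution whose entropy extends to a function in $C^1([0,T)\times\R^d)$.
\end{theorem}
\begin{proof}
Suppose that there is one, and fix $t\in(0,T)$. Up to time $t$, $\theta$ is comparable to $\rho^{\gamma-1}$ and $K_a$ is comparable to $\rho^{\alpha_1}$. Let $x_1$ be a point of $\supp\rho_0$ of largest modulus. By Theorem \ref{th:supp} with $R_0=|x_1|$, both $u$ and $\rho$ vanish at $x_1$ at all times, and $x_1\in\supp\rho(t)$.

Since $K_a$ is bounded and $\int_0^\infty B(v,\theta)\dd v$ is a multiple of $\theta^4$, the transport equation gives
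$$
\iint I(t,x,v,\Omega)\geq\frac1C\int_{S^{d-1}}\int_0^t\rho^{\alpha_1+4(\gamma-1)}\big(t',x-c\Omega(t-t')\big)\dd t'\dd\Omega.
$$
The right-hand side is continuous in $x$, and it is positive at $x_1$. Indeed, take $y$ with $\rho_0(y)>0$ and $|y-x_1|<ct$. The function $|X(t';y)-x_1|-c(t-t')$ changes sign on $[0,t]$, so this particle crosses the backward light cone of $(t,x_1)$.

On a small ball about $x_1$ we also have $|u|\leq c/2$, and hence $Q\geq\rho^{\alpha_1}(C^{-1}-C\theta^4)$. After shrinking the ball, \eqref{press} gives
$$
\nabla\cdot q\leq C\rho^\gamma-C^{-1}\rho^{\alpha_1}<0\qquad\text{where }\rho>0.
$$
Where $\rho=0$, the same equation gives $\nabla\cdot q=-\TT:\nabla u\leq0$.

Let $\Psi=\int_0^\theta k(\vartheta)\dd\vartheta$, with $\Psi=0$ in the vacuum. This function is continuous and $\nabla\Psi=q$. At a vacuum point, this follows from the continuity of $q$ by integrating along segments. Thus $\Psi$ is a nonnegative superharmonic function on the ball, and it vanishes at the centre. Hence $\Psi\equiv0$ and $\nabla\cdot q\equiv0$ there. This is impossible, because the ball meets $\{\rho(t)>0\}$.
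\end{proof}

\begin{remark}
We do not know whether the conclusion of Theorem \ref{main} holds for \eqref{lab} with arbitrary $K_a$ and without a bound on $u$.
\end{remark}

\section{A global smooth solution with compactly supported density}
The following theorem shows that the sign condition in \eqref{inc} cannot be omitted, even in the class \eqref{class} of \cite{LZ}.

\begin{theorem}\label{th:global}
Let $d\geq2$, $\gamma>1$, $\mu>0$, $\mu'\geq0$, $k=0$ and $s>\frac d2+2$. Let $\Bb\geq0$ be positive on a set of positive measure. Fix $A>0$ and an integer $N\geq s+2$. Then there is a coefficient $K_a=\rho^\gamma\widetilde K(t,x,v)$ for which \eqref{sys}, \eqref{fixed} has a solution of class \eqref{class} with $T=+\infty$ and
$$
\supp\rho(t)=\{|x|\leq1\},\qquad0\leq I_0\leq\Bb,\qquad\iint(\Bb-I_0)\leq A^{-1}e^{-A|x|}.
$$
The function $\widetilde K$ lies between two positive constants, and its derivatives in $(t,x)$ up to order $N$ are bounded.
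\end{theorem}

\begin{proof}
We first construct a flow which comes to rest under a suitable cooling. Then we produce this cooling by radiation which exerts no force.

\textbf{Step 1}: the flow. Put $\nu=2\mu+\lambda>0$, $\ell=N+3$ and $b=\gamma\ell$. With $a>0$ and $\epsilon>0$ to be chosen, set
$$
\zeta=(1-|y|^2)_+,\qquad\sigma=\epsilon e^{-at},\qquad X=(1+\sigma\zeta^{b+1})y.
$$
For small $\epsilon$, the map $y\mapsto X$ is a diffeomorphism equal to the identity for $|y|\geq1$. Its tangential stretch, radial stretch and Jacobian are
$$
l_1=1+\sigma\zeta^{b+1},\qquad l_2=1+\sigma\zeta^b\big(\zeta-2(b+1)|y|^2\big),\qquad\mathcal J=l_1^{d-1}l_2.
$$
At the point $(t,X)$ define
\begin{gather*}
u=\partial_tX=-a\sigma\zeta^{b+1}y,\qquad\rho=\frac{\zeta^\ell}{\mathcal J},\\
p_m=\nu\,\partial_t\ln\mathcal J+\frac{a^2\sigma}2\int_0^\zeta\frac{z^{\ell+b+1}\dd z}{(1+\sigma z^{b+1})^{d-1}}.
\end{gather*}
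The continuity equation holds, and $\nabla\cdot u=\partial_t\ln\mathcal J$. Since $u$ is radial, $\nabla\cdot\TT=\nu\nabla(\nabla\cdot u)$. Differentiating the integral and using $\partial_{|X|}=l_2^{-1}\partial_{|y|}$, we find
$$
\nabla(p_m-\nu\nabla\cdot u)=-\rho a^2\sigma\zeta^{b+1}y=-\rho\dot u.
$$
So the momentum equation holds with zero radiation force.

For $|y|\leq1$ we can write $p_m=a\sigma\zeta^b\,\Pi(\sigma,y)$, where
$$
\Pi=\nu\,\frac{2(b+1)|y|^2-\zeta}{l_2}-\frac{\nu(d-1)\zeta}{l_1}+\frac a2\zeta^{\ell+2}\int_0^1\frac{z^{\ell+b+1}\dd z}{(1+\sigma\zeta^{b+1}z^{b+1})^{d-1}}
$$
is of class $C^{N+2}$ up to $\sigma=0$ and $|y|=1$. In particular,
$$
\Pi(0,y)=\nu\big(2(b+1)(1-\zeta)-d\zeta\big)+\frac{a\,\zeta^{\ell+2}}{2(\ell+b+2)}.
$$
The first term is positive near $\zeta=0$. We fix $a\geq cA$ so large that $\Pi(0,y)>0$ for all $|y|\leq1$. Then, for small $\epsilon$, the entropy
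$$S=\ln(p_m/\rho^\gamma)=\ln(a\sigma\Pi\mathcal J^\gamma)$$
is $C^{N+2}$ on the closed unit ball. We extend it to a compactly supported function of $x$ by a fixed linear extension operator. This gives $(\rho,u,S)\in C^1([0,\infty);H^s)$.

We have $\dot S=-a\big(1+\sigma\partial_\sigma\ln(\Pi\mathcal J^\gamma)\big)$, and $\nabla u$ is $\sigma\zeta^b$ times a $C^{N+2}$ function of $(\sigma,y)$. Hence
\begin{equation}\label{need}
\frac{p_m\dot S}{\gamma-1}-\TT:\nabla u=-\sigma\rho^\gamma\Lambda,
\end{equation}
where $\Lambda$ is a $C^{N+1}$ function of $(\sigma,y)$ with $\Lambda(0,y)=a^2\Pi(0,y)/(\gamma-1)>0$.

Let $Y$ be the Banach algebra of functions on $[0,\infty)\times\{|x|\leq1\}$ with bounded continuous derivatives up to order $N$. There is $\epsilon_0>0$ such that, as functions of $(t,x)$, both $\rho^\gamma$ and $\Lambda$ are bounded in $Y$, and $\Lambda$ has a positive lower bound, uniformly in $0<\epsilon\leq\epsilon_0$.

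\textbf{Step 2}: the absorption coefficient. For $f\in Y$, the product $\rho^\gamma f$ extends by zero to a $C^N$ function on $[0,\infty)\times\R^d$, because $b>N$. Put
$$
\mathcal X_\Omega f(t,x)=c\int_0^t(\rho^\gamma f)(t-t',x-c\Omega t')\dd t'.
$$
A ray spends a time at most $2/c$ in the unit ball. Therefore the derivatives of $\mathcal X_\Omega f$ up to order $N$ are bounded on $[0,\infty)\times\R^d$ by $C\|f\|_Y$, uniformly in $\Omega$ and $\epsilon$.

Choose spherical caps $\mathcal C_0,\dots,\mathcal C_d$ about the vertices of a regular simplex inscribed in $S^{d-1}$. We take them so small that any $d+1$ points, one in the closed convex hull of each cap, span a simplex with $0$ in its interior. For a small $\eta>0$, we seek $f_0,\dots,f_d\in Y$ such that
\begin{equation}\label{fp}
\sum_{j=0}^df_j\int_{\mathcal C_j}\binom1\Omega e^{ax\cdot\Omega/c}\,e^{-\eta\mathcal X_\Omega f_j}\dd\Omega=\binom\Lambda0.
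\end{equation}
For $\eta=0$ this is a linear system with a smooth matrix $\mathbb M(x)$. The $j$-th column of $\mathbb M$ is a positive multiple of $(1,\omega_j(x))^\top$, where $\omega_j(x)$ lies in the closed convex hull of $\mathcal C_j$. So $\mathbb M$ is invertible for $|x|\leq1$, and the components of the solution $f^0\in Y^{d+1}$ have a positive lower bound. For $\eta>0$, equation \eqref{fp} reads
$$
f=f^0+\mathbb M^{-1}\sum_{j=0}^df_j\int_{\mathcal C_j}\binom1\Omega e^{ax\cdot\Omega/c}\big(1-e^{-\eta\mathcal X_\Omega f_j}\big)\dd\Omega.
$$
On bounded subsets of $Y^{d+1}$, the last term and its Lipschitz constant are $O(\eta)$. We fix $\eta$, independently of $\epsilon$, so small that the contraction principle gives a solution with $\inf f_j>0$. Extend each $f_j$ to $[0,\infty)\times\R^d$, with bounded derivatives up to order $N$ and a positive lower bound.

Choose disjoint sets $V_0,\dots,V_d\subset\R^+$ of finite positive measure on which $\Bb$ has a positive lower bound. Define $\widetilde K=\eta f_j$ for $v\in V_j$, and $\widetilde K=1$ for all other $v$.

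\textbf{Step 3}: the radiation field. Let $0\leq\chi\leq1$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $(v,\Omega)\in V_j\times\mathcal C_j$ set
\begin{gather*}
J_0(x,v,\Omega)=-\frac\epsilon{\eta|V_j|}\,e^{ax\cdot\Omega/c}\,\chi(x\cdot\Omega)\,\chi\big(|x|^2-(x\cdot\Omega)^2\big),\\
J(t,x,v,\Omega)=J_0(x-c\Omega t,v,\Omega)\,e^{-\eta\mathcal X_\Omega f_j(t,x)}.
\end{gather*}
For all other $(v,\Omega)$ set $J=0$. Then $I=\Bb+J$ solves the transport equation with $A_r=-K_aJ$. For $|x|\leq1$, both cut-off factors equal $1$ at $x-c\Omega t$. By \eqref{fp},
$$
\iint A_r=\sigma\rho^\gamma\Lambda,\qquad\iint\Omega A_r=0.
$$
Thus the radiation force vanishes and $Q=-\sigma\rho^\gamma\Lambda$. By \eqref{need}, equation \eqref{press} holds, and so does the whole system \eqref{sys}.

On the support of $J_0$ we have $x\cdot\Omega\leq6-|x|$. Hence $J_0$ and each of its $x$-derivatives are $O(\epsilon e^{-a|x|/c})$. Together with the bounds on $\mathcal X_\Omega f_j$, this gives the regularity of $I-\Bb$ in \eqref{class}. Finally, we take $\epsilon$ so small that $I_0\geq0$ and $\iint|J_0|\leq A^{-1}e^{-A|x|}$. Then $0\leq I\leq\Bb$ for all $t$.
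\end{proof}

\begin{remark}
If $J_0$ is multiplied by $\chi(|x|/L)$ with $L$ large, the same flow is a solution for $t<(L-1)/c$, and now \eqref{inc} holds. So Theorem \ref{main}{\rm(a)} is not vacuous, and the solutions to which it applies can live arbitrarily long.
\end{remark}

\begin{remark}
The flow of Step 1 also solves \eqref{sys} with $I_0=0$ and the pure emission term $A_r=\sigma\rho^\gamma\Lambda\,\varphi(v)$, where $\varphi\geq0$ and $\iint\varphi=1$. This global solution satisfies \eqref{mom}, \eqref{int} and {\rm(C1)}. Hence the thermodynamic hypothesis \eqref{2nd} cannot be omitted from Theorem \ref{th:second}.
\end{remark}

\end{document}
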